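\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Diff}{\mathbf{Diff}}
\newcommand{\Cart}{\mathbf{Cart}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Cyl}{Cyl}

\title{The differentiable Oka principle via paths and joins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

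\maketitle

\begin{abstract}
The differentiable Oka principle says that the shape of the sheaf of maps out of a manifold is the mapping space between the shapes. It is due to Berwick-Evans, Boavida de Brito and Pavlov in finite dimensions, and to Clough for paracompact Hausdorff manifolds modelled on Hilbert, nuclear Fr\'echet or nuclear Silva spaces.

We give a short proof of Clough's theorem. Concatenation of paths shows that the shape functor preserves path spaces, and therefore products. A partition of unity then exhibits the manifold as a retract of an object built from charts by coproducts and fibrewise joins. The proof needs no model structures, simplices or lifting properties, and it works in every differentiability class.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

The space of maps between two manifolds can be formed before or after passing to homotopy types, and the order does not matter. One would like the same to hold for targets such as the sheaf of closed differential forms or the stack of vector bundles, where it amounts to de Rham's theorem and the homotopy classification of bundles.

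Let $\cS$ be the $\infty$-category of homotopy types, and let $\Diff^r$ be the $\infty$-topos of $\cS$-valued sheaves on the site $\Cart^r$ of Cartesian spaces $\R^d$ and $C^r$-maps. The \emph{shape functor} $\pi_!\colon \Diff^r \to \cS$ is the left adjoint of the constant sheaf functor. It preserves finite products, so for all sheaves $A$ and $X$ the evaluation map $X^A \times A \to X$ induces a natural map
\[ \theta_{A,X}\colon \pi_!(X^A) \longrightarrow \cS(\pi_!A, \pi_!X). \]
Following \cite{Clo23}, we say that $A$ satisfies the \emph{differentiable Oka principle}, or is \emph{Oka cofibrant}, if $\theta_{A,X}$ is an isomorphism for every $X$. Our aim is a simple proof of the following theorem, which Clough proves for $r = \infty$ in \cite[\S 7.2]{Clo23}.

\begin{atheorem}\label{main}
Let $M$ be a paracompact Hausdorff $C^\infty$-manifold whose model spaces are Hilbert spaces, nuclear Fr\'echet spaces or nuclear Silva spaces. Then $M$ is Oka cofibrant in $\Diff^r$ for every $0 \leq r \leq \infty$.
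\end{atheorem}

Decomposing $M$ into pieces presents $X^M$ as a limit, and the difficulty is that $\pi_!$ does not preserve limits in general. We need only two kinds of limits. Let $I$ be the real line with the rays $(-\infty,0)$ and $(1,\infty)$ collapsed to two points.

\begin{atheorem}\label{limits}
For every sheaf $Z$ the shape functor preserves pullbacks along the endpoint map $Z^I \to Z \times Z$. It also preserves all small products.
\end{atheorem}

The first statement follows from the textbook argument that the fibres of a path fibration are homotopy equivalent, together with descent. The second follows from the first by induction on homotopy groups. Thus Oka cofibrant objects are closed under double mapping cylinders and coproducts. They are also closed under retracts, and these three operations suffice to pass from local to global.

\begin{atheorem}\label{covers}
Let $M$ be a diffeological space with a numerable open cover $\cU$ which is closed under binary intersections. If all members of $\cU$ are Oka cofibrant, then so is $M$.
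\end{atheorem}

Theorem \ref{main} follows by applying this twice: first to the convex subsets of a chart, and then to the charts of $M$.

\subsection{Organisation}

\noindent\underline{\S \ref{sec limits} Shapes and limits:} We recall a criterion for $\pi_!$ to preserve pullbacks in \S \ref{sec sharp}, and prove the two parts of Theorem \ref{limits} in \S \ref{sec paths} and \S \ref{sec products}.

\medskip
\noindent\underline{\S \ref{sec oka} The differentiable Oka principle:} We deduce the closure properties in \S \ref{sec closure}, Theorem \ref{covers} in \S \ref{sec covers}, and Theorem \ref{main} in \S \ref{sec manifolds}.

\medskip
Apart from general topology and general facts about $\infty$-toposes, we quote only the basic description of $\pi_!$ (\S \ref{sec sharp}) and two classical properties of the model spaces (\S \ref{sec manifolds}). We use the following conventions.
\begin{itemize}
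\item We fix $0 \leq r \leq \infty$. A \emph{sheaf} is an object of $\Diff^r$, and limits and colimits of sheaves are formed in this $\infty$-category. The pullback of $E \to B$ along $B' \to B$ is denoted by $E_{B'}$.
\item A \emph{point} of a sheaf $Z$ is a map $\one \to Z$. Formulas defining maps of sheaves are written in terms of generalised elements.
\item A \emph{homotopy} is a map $\R \times X \to Y$, and it connects its restrictions to $0$ and $1$. \emph{Homotopic}, \emph{homotopy equivalence} and \emph{contractible} refer to the equivalence relation generated by homotopies. A \emph{shape equivalence} is a map inverted by $\pi_!$.
\item We fix a smooth function $\lambda\colon \R \to [0,1]$ which vanishes exactly on $(-\infty,0]$ and equals $1$ on $[1,\infty)$.
\end{itemize}

\subsection{Relation to other work}

For finite dimensional manifolds the Oka principle is the main result of Berwick-Evans, Boavida de Brito and Pavlov \cite[Th.~1.1 \& Prop.~1.4]{BBP24}, extending work of Madsen and Weiss on set-valued sheaves \cite[App.~A]{MW07}. Their proof develops a theory of weak Kan fibrations of simplicial spaces.

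The closest work is \cite{Clo23}, from which we take the strategy of establishing closure properties of Oka cofibrant objects by means of sharp morphisms. Our $I$ is a variant of Clough's $\varepsilon$-squishy interval. Clough attaches cells of all dimensions. This requires model structures on $\infty$-categories obtained from test categories, Kihara's diffeologies on simplices, and a lifting theorem for a cubical pro-object. It also requires Kihara's smooth version of the theorem of Segal and tom Dieck, that a space is homotopy equivalent to the realisation of a numerable cover \cite[Prop.~9.5]{Kih23}. Theorem \ref{covers} is in essence the gluing theorem obtained in this way in \cite[\S 7.2.3]{Clo23}. The preservation of products appears in both \cite{BBP24} and \cite{Clo23}.

The simplification offered here rests on three observations. The endpoint map can be treated directly, products can be reduced to path spaces, and it is enough to exhibit $M$ as a \emph{retract} of a good object, for which cylinders suffice. None of the tools just listed is then needed.

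The individual devices we use are known. Sharp morphisms come from \cite{Rez98}. Lemma \ref{criterion} is the descent argument behind Quillen's Theorem B, and Myers \cite{Mye19} gives a version for the shape modality. Assembling local sections in a fibrewise join goes back to Schwarz \cite{Sch66}. The reduction of numerable covers to disjoint and two-element covers is the subject of \cite{Pav22}; see also \cite[Th.~5.1]{BBP24}, and \cite[Lm.~5.9]{MS74} for the trick of sorting finite index sets by cardinality. The passage from convex sets to infinite dimensional manifolds follows \cite[\S 11]{Kih23}.

\section{Shapes and limits}\label{sec limits}

In this section we prove Theorem \ref{limits}, as Theorem \ref{path} and Proposition \ref{products}.

\subsection{Sharp morphisms}\label{sec sharp}

We use the following standard facts.
\begin{enumerate}[label = (F\arabic*)]
\item\label{F1} Every sheaf $B$ is the colimit of the forgetful functor $\Cart^r_{/B} \to \Diff^r$. Colimits in $\Diff^r$ and in $\cS$ are preserved by base change \cite[Th.~6.1.0.6]{Lur09}.
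\item\label{F2} The functor $\pi_!$ preserves colimits, and $\pi_!\R^d = \one$. This comes with the construction of $\pi_!$, which the statement of Theorem \ref{main} presupposes. It expresses that constant presheaves on $\Cart^r$ are sheaves, a form of the classical nerve theorem valid for every $r$ (cf.\ \cite[Prop.~8.3]{Dug01}, \cite[Prop.~4.4.6]{Sch13}).
\item\label{F3} (Descent, \cite[Th.~6.1.3.9]{Lur09}.) Let $F \to G$ be a map of small diagrams in $\cS$ whose naturality squares are pullbacks. Then $F(j) \to G(j) \times_{\colim G} \colim F$ is an isomorphism for every $j$.
\item\label{F4} A pushout of $0$-truncated sheaves along a monomorphism is $0$-truncated. Indeed, this holds in $\cS$, hence for presheaves, and sheafification is left exact.
\end{enumerate}
Since Cartesian spaces are closed under finite products, \ref{F1} and \ref{F2} imply that $\pi_!$ preserves finite products. Hence $\pi_!$ sends homotopic maps to homotopic maps, and homotopy equivalences are shape equivalences.

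\begin{definition}
A map of sheaves $E \to B$ is \textbf{sharp} if for every $B' \to B$ the comparison map
\begin{equation}\label{comparison}
\pi_!E_{B'} \longrightarrow \pi_!B' \times_{\pi_!B} \pi_!E
\end{equation}
is an isomorphism.
\end{definition}

\begin{lemma}\label{criterion}
Let $E \to B$ be a map of sheaves. Assume that for every Cartesian space $D$ over $B$ and every point $v$ of $D$ the inclusion $E_v \to E_D$ is a shape equivalence. Then $E \to B$ is sharp.
\end{lemma}

\begin{proof}
Let $D' \to D$ be a morphism in $\Cart^r_{/B}$. Choosing a point of $D'$ and using the 2-out-of-3 property, we see that $E_{D'} \to E_D$ is a shape equivalence. So is $D' \to D$. Thus the maps $\pi_!E_D \to \pi_!D$ form a map of diagrams on $\Cart^r_{/B}$ whose naturality squares are pullbacks. By \ref{F1} and \ref{F2} its colimit is $\pi_!E \to \pi_!B$, so by \ref{F3} the map \eqref{comparison} is an isomorphism whenever $B'$ is a Cartesian space. Both sides of \eqref{comparison} preserve colimits as functors of $B' \in \Diff^r_{/B}$, so it is an isomorphism for all $B'$.
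\end{proof}

\subsection{Paths}\label{sec paths}

Sections of a sheaf can be glued along open sets, so paths can be concatenated if they are constant near their ends. Write $J_0 = (-\infty,0)$ and $J_1 = (1,\infty)$.

\begin{definition}
The \textbf{interval} $I$ is the pushout of
\[ \partial I = \{e_0, e_1\} \longleftarrow J_0 \sqcup J_1 \longrightarrow \R, \]
where $J_i$ is sent to $e_i$. We denote the map $\R \to I$ by $s \mapsto [s]$. The sheaf $I_3$ is obtained by gluing three copies of $I$ end to end, and $[s]_k$ denotes $[s]$ in the $k$-th copy. The map $q\colon I_3 \to I$ is the identity on the middle copy, and collapses the outer copies to $e_0$ and $e_1$.
\end{definition}

By \ref{F4} both $I$ and $I_3$ are $0$-truncated, so the next lemma is a statement about ordinary sheaves of sets.

\begin{lemma}\label{interval}
\leavevmode
\begin{enumerate}[label = {\normalfont(\arabic*)}]
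\item The interval $I$ is contractible.
\item There is an endpoint preserving map $c\colon I \to I_3$ such that $qc$ is homotopic to the identity relative to $\partial I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g\colon \R \to \R$ be a smooth function with $g(J_i) \subseteq J_i$ for $i = 0,1$. The map
\[ (t,s) \mapsto (1 - \lambda(t))\,s + \lambda(t)\,g(s) \]
sends $\R \times J_i$ into $J_i$. It therefore descends to a homotopy $\R \times I \to I$, relative to $\partial I$, from the identity to $[s] \mapsto [g(s)]$.

For (1) take $g = 3\lambda - 1$. This function is constant on $J_0$ and on $J_1$, so $[s] \mapsto [g(s)]$ factors through the contractible sheaf $\R$.

For (2) set
\[
c[s] = \begin{cases}
[5s]_1 & \text{if } s < \frac25, \\
[5s-2]_2 & \text{if } \frac15 < s < \frac45, \\
[5s-4]_3 & \text{if } \frac35 < s.
\end{cases}
\]
On each overlap of these open sets both formulas are constant at the same gluing point. The resulting map $\R \to I_3$ sends $J_0$ and $J_1$ to the two ends, and so descends to $I$. Finally $qc[s] = [5s-2]$, and we take $g(s) = 5s-2$.
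\end{proof}

For any sheaf $Z$, precomposition with $c$ defines a concatenation map over $Z \times Z$,
\[ Z^I \times_Z Z^I \times_Z Z^I = Z^{I_3} \longrightarrow Z^I, \qquad (\alpha, \gamma, \beta) \mapsto \alpha \cdot \gamma \cdot \beta. \]
Concatenating with constant paths on both sides is the endomorphism $(qc)^*$ of $Z^I$. By Lemma \ref{interval} it is homotopic to the identity over $Z \times Z$.

\begin{theorem}\label{path}
For every sheaf $Z$ the endpoint map $Z^I \to Z \times Z$ is sharp.
\end{theorem}

\begin{proof}
We verify the hypothesis of Lemma \ref{criterion}. Let $D$ be a Cartesian space, let $(a,b)\colon D \to Z \times Z$ be a map, and let $E \to D$ be the pullback of the endpoint map. An element of $E$ is a pair $(u,\gamma)$, with $u$ in $D$ and $\gamma$ a path from $a(u)$ to $b(u)$. Denote by $\ell\colon D \times D \to D^I$ the map which sends $(v,u)$ to the straight path $[s] \mapsto v + \lambda(s)(u-v)$ from $v$ to $u$. Define $T\colon D \times E \to E$ by
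\[ T_v(u,\gamma) = \big(v,\; a\ell(v,u) \cdot \gamma \cdot b\ell(u,v)\big). \]
As $\ell(u,u)$ is the constant path, the endomorphism $Q\colon (u,\gamma) \mapsto T_u(u,\gamma)$ of $E$ is the base change of $(qc)^*$. Hence $Q$ is homotopic to the identity over $D$.

Now fix a point $v$ of $D$, and let $i\colon E_v \to E$ be the inclusion. We show that $T_v\colon E \to E_v$ is a homotopy inverse of $i$. The composite $T_v i$ is the restriction of $Q$ to the fibre $E_v$, and so is homotopic to the identity. The composite $iT_v$ is homotopic to $Q$, and thus to the identity, via
\[ \big(t,(u,\gamma)\big) \mapsto T_{v + t(u-v)}(u,\gamma). \qedhere \]
\end{proof}

For points $x,y$ of a sheaf $Z$, let $P_{x,y}Z$ be the fibre of $Z^I \to Z \times Z$ over $(x,y)$. For points $x,y$ of a homotopy type $K$, let $\Omega_{x,y}K$ be the space of paths from $x$ to $y$, that is, the fibre of the diagonal $K \to K \times K$.

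\begin{corollary}\label{loops}
There is an isomorphism $\pi_!P_{x,y}Z \simeq \Omega_{x,y}\,\pi_!Z$, natural in $(Z,x,y)$.
\end{corollary}

\begin{proof}
As $I$ is contractible, the inclusion of constant paths $Z \to Z^I$ is a homotopy equivalence. It naturally identifies the shape of the endpoint map with the diagonal of $\pi_!Z$. Now take fibres, using Theorem \ref{path}.
\end{proof}

\subsection{Products}\label{sec products}

\begin{proposition}\label{products}
For every small family of sheaves $(Z_j)$ the map $\kappa\colon \pi_!\prod_j Z_j \to \prod_j \pi_!Z_j$ is an isomorphism.
\end{proposition}

\begin{proof}
We treat all families at once. By \ref{F1} and \ref{F2}, every component of the shape of a sheaf contains the image of a point of that sheaf. Choosing such a point in each $Z_j$ shows that $\kappa$ is surjective on components.

Let $x = (x_j)$ and $y = (y_j)$ be points of $\prod_j Z_j$. Since $(-)^I$ preserves limits, we have $P_{x,y}\prod_j Z_j = \prod_j P_{x_j,y_j}Z_j$. By Corollary \ref{loops}, and its naturality with respect to the projections, the map
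\begin{equation}\label{kappa paths}
\Omega_{x,y}\,\pi_!\prod_j Z_j \longrightarrow \prod_j \Omega_{x_j,y_j}\,\pi_!Z_j
\end{equation}
induced by $\kappa$ is itself the map $\kappa$ of the family $(P_{x_j,y_j}Z_j)$.

In particular, the source of \eqref{kappa paths} is non-empty whenever its target is. So $\kappa$ is also injective on components. Now suppose that for every family $\kappa$ is bijective on $\pi_n$ at every base point. Taking $y = x$ in \eqref{kappa paths} gives the same statement for $\pi_{n+1}$. By induction $\kappa$ is an isomorphism.
\end{proof}

\section{The differentiable Oka principle}\label{sec oka}

We now translate Theorem \ref{limits} into closure properties of Oka cofibrant objects, and show that these reach all manifolds in Theorem \ref{main}.

\subsection{Closure properties}\label{sec closure}

\begin{definition}
The \textbf{double mapping cylinder} of a span of sheaves $A \leftarrow C \to B$ is the pushout
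\begin{equation}\label{cylinder}
\begin{tikzcd}
C \times \partial I \arrow[r] \arrow[d] & A \sqcup B \arrow[d] \\
C \times I \arrow[r] & \Cyl(A \leftarrow C \to B).
\end{tikzcd}
\end{equation}
\end{definition}

\begin{proposition}\label{closure}
The class of Oka cofibrant objects contains $\one$, and is closed under
\begin{enumerate}[label = {\normalfont(\arabic*)}]
\item retracts up to homotopy, and in particular retracts and homotopy equivalences,
\item small coproducts, and
\item double mapping cylinders.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a sheaf $X$, and view $\theta$ as a natural transformation from $F(A) = \pi_!(X^A)$ to $G(A) = \cS(\pi_!A,\pi_!X)$. It is an isomorphism at $\one$, and $G$ sends colimits to limits.

(1) A homotopy $\R \times A \to B$ induces a homotopy $\R \times X^B \to X^A$, so both $F$ and $G$ respect homotopies. If $A$ is a retract of $B$ up to homotopy, then $\theta_{A,X}$ is therefore a retract of $\theta_{B,X}$ in the homotopy category of $\cS$.

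(2) By Proposition \ref{products} the functor $F$ sends coproducts to products.

(3) Let $A$, $B$ and $C$ be Oka cofibrant. Then so are $A \sqcup B$ and $C \times \partial I$ by (2), and $C \times I$ by (1). The functor $X^{(-)}$ sends \eqref{cylinder} to a pullback along the endpoint map of $Z = X^C$. By Theorem \ref{path} the functor $F$, like $G$, thus sends \eqref{cylinder} to a pullback square. As $\theta$ is an isomorphism at the other three corners, it is one at the cylinder.
\end{proof}

\subsection{Numerable covers}\label{sec covers}

Throughout this subsection $M$ is a diffeological space: a set together with a subsheaf of the sheaf of all set maps $\R^d \to M$, containing the constant maps. The sections of this subsheaf are called \emph{plots}. A subset of $M$ is \emph{open} if its preimage under every plot is open, and we identify it with the sheaf of plots taking values in it. A plot of a union of open sets factors locally through one of them, so unions of open sets are unions of subobjects in $\Diff^r$. In particular $U \cup V$ is the pushout of $U \leftarrow U \cap V \to V$, and a union of pairwise disjoint open sets is their coproduct. A \emph{function} on $M$ is a map of sheaves $M \to \R$.

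\begin{definition}
An open cover $\cU$ of $M$ is \textbf{numerable} if there are functions $\varphi_j \geq 0$ on $M$ such that the sets $\{\varphi_j > 0\}$ form a locally finite cover refining $\cU$.
\end{definition}

The double mapping cylinder of a span over $M$ is again a sheaf over $M$, by way of the projection $C \times I \to C$.

\begin{definition}
The \textbf{join} of sheaves $A$ and $B$ over $M$ is $A \star B = \Cyl(A \leftarrow A \times_M B \to B)$.
\end{definition}

\begin{lemma}\label{join}
Let $f,g \geq 0$ be functions on $M$, and set $U = \{f > 0\}$ and $V = \{g > 0\}$. Then there is a map $U \cup V \to U \star V$ over $M$.
\end{lemma}

\begin{proof}
Write $W = U \cap V$. On $U \cup V$ consider the function $\tau = (2g-f)/(f+g)$, which equals $-1$ outside $V$ and $2$ outside $U$. The disjoint open sets $O_i = \tau^{-1}J_i$ satisfy $O_0 \subseteq U$ and $O_1 \subseteq V$, and their union $O$ satisfies $O \cup W = U \cup V$. We obtain a commutative diagram of $0$-truncated sheaves over $M$,
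\[
\begin{tikzcd}
O \arrow[d] & O \cap W \arrow[l] \arrow[r] \arrow[d] & W \arrow[d, "{x \,\mapsto\, (x,[\tau(x)])}"] \\
U \sqcup V & W \times \partial I \arrow[l] \arrow[r] & W \times I,
\end{tikzcd}
\]
whose middle vertical map sends $x \in O_i \cap W$ to $(x,e_i)$. Now take the pushout of each row.
\end{proof}

\begin{proof}[Proof of Theorem \ref{covers}]
Let $\cG$ be the smallest class of sheaves over $M$ which contains $\cU$ and is closed under isomorphisms, small coproducts and double mapping cylinders. By Proposition \ref{closure} its members are Oka cofibrant.

\medskip
\noindent\underline{The class $\cG$ is closed under joins:} For any $B$ over $M$ the functor $- \times_M B$ preserves coproducts and double mapping cylinders, by \ref{F1}. So if it sends $\cU$ into $\cG$, then it sends $\cG$ into $\cG$. This applies to all $B$ in $\cU$, since $\cU$ is closed under intersections. By the symmetry of $\times_M$ it then applies to all $B$ in $\cG$. Thus $\cG$ is closed under $\times_M$, and hence under $\star$.

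\medskip
Call an open subset of $M$ \emph{dominated} if its inclusion factors through a member of $\cG$. Then:
\begin{enumerate}[label = (\alph*)]
\item\label{d1} Members of $\cU$ are dominated, and so are open subsets of dominated sets.
\item\label{d2} A union of pairwise disjoint dominated sets is dominated.
\item\label{d3} If $f,g \geq 0$ are functions such that $\{f > 0\}$ and $\{g > 0\}$ are dominated, then $\{f + g > 0\}$ is dominated.
\end{enumerate}
Here \ref{d1} is clear, and \ref{d2} holds because $\cG$ is closed under coproducts. For \ref{d3}, in the notation of Lemma \ref{join}, maps $U \to A$ and $V \to B$ over $M$ give a map $U \cup V \to U \star V \to A \star B$ over $M$.

It suffices to show that $M$ is dominated, for then it is a retract of an Oka cofibrant object.

\medskip
\noindent\underline{The space $M$ is dominated:} Let $(\varphi_j)$ exhibit $\cU$ as numerable. For each non-empty finite set of indices $S$ put
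\[ \psi_S = \prod_{i \in S} \lambda\Big(\varphi_i - \sum_{j \notin S} \varphi_j\Big). \]
The set $\{\psi_S > 0\}$ lies in $\bigcap_{i \in S}\{\varphi_i > 0\}$, so these sets are dominated and form a locally finite family. They cover $M$, since $\psi_S(x) > 0$ for $S = \{i \mid \varphi_i(x) > 0\}$. On $\{\psi_S > 0\}$ we have $\varphi_i > \varphi_j$ whenever $i \in S$ and $j \notin S$, so distinct $S$ of the same cardinality give disjoint sets. Define functions
\[ f_n = \sum_{|S| = n} \psi_S \quad (n \geq 1), \qquad\qquad h = \frac{\sum_n n f_n}{\sum_n f_n}, \]
in which all sums are locally finite. By \ref{d2} each set $\{f_n > 0\}$ is dominated, and by \ref{d3} so is each set $\{f_1 + \cdots + f_n > 0\}$. The latter contains $\{h \leq n\}$, because $h(x)$ is a weighted mean of those $k$ for which $f_k(x) > 0$. Hence every open set on which $h$ is bounded is dominated.

Each of the sets $\{\sin^2 h > 0\}$ and $\{\cos^2 h > 0\}$ is a disjoint union of preimages under $h$ of bounded open intervals, and so is dominated by \ref{d2}. By \ref{d3} the set $\{\sin^2 h + \cos^2 h > 0\} = M$ is dominated.
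\end{proof}

\subsection{Manifolds}\label{sec manifolds}

By a \emph{model space} we mean a Hilbert space, a nuclear Fr\'echet space or a nuclear Silva space, and by a \emph{manifold} a $C^\infty$-manifold with charts in model spaces. We quote two facts about a model space $E$.
\begin{enumerate}[label = (E\arabic*)]
\item\label{E1} The topology of $E$, and of each finite power of $E$, is the final topology for its smooth curves \cite[Th.~4.11]{KM97}.
\item\label{E2} Every open cover of $E$ has a subordinate smooth partition of unity \cite[Th.~16.10 \& Cor.~16.16]{KM97}. For non-separable Hilbert spaces this is due to Toru\'nczyk \cite{Tor73}.
\end{enumerate}
We need \ref{E1} only to know that open sets and smooth maps in the sense of \cite{KM97} are the usual ones of locally convex calculus. A manifold is regarded as an object of $\Diff^r$ by taking the $C^r$-maps from Cartesian spaces as plots. Its open subsets and smooth functions are then open subsets and functions in the sense of \S \ref{sec covers}.

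The following lemma is standard. We include its proof for completeness.

\begin{lemma}\label{numerable}
\leavevmode
\begin{enumerate}[label = {\normalfont(\arabic*)}]
\item Every open subset of a model space is paracompact.
\item Every open cover of a paracompact Hausdorff manifold $N$ is numerable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Hilbert and Fr\'echet spaces are metrisable. A Silva space is the union of a sequence of Banach spaces with compact inclusions, and hence a countable union of continuous images of compact metric spaces. Its subspaces are therefore Lindel\"of. Being regular, they are paracompact.

(2) As $N$ and the model spaces are regular, the given cover has a locally finite open refinement $(V_j)$ with the following property: for each $j$ there is a chart $u_j\colon U_j \to E_j$ with $\overline{V_j} \subseteq U_j$ and $\overline{u_j(V_j)} \subseteq u_j(U_j)$, the closures being taken in $N$ and in $E_j$. Choose closed subsets $K_j$ of $N$ with $K_j \subseteq V_j$ which still cover $N$. The set $u_j(K_j)$ is closed in $u_j(U_j)$, and hence in $E_j$ by the second inclusion. By \ref{E2} there is a smooth function $g_j \geq 0$ on $E_j$ which equals $1$ on $u_j(K_j)$ and vanishes outside $u_j(V_j)$. By the first inclusion $g_j u_j$ extends by zero to a smooth function $\varphi_j$ on $N$, and $K_j \subseteq \{\varphi_j > 0\} \subseteq V_j$.
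\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A convex open subset of a model space is either empty, or is contracted to any of its points $x_0$ by $(t,x) \mapsto x + \lambda(t)(x_0 - x)$. In both cases it is Oka cofibrant by Proposition \ref{closure}.

Let $V$ be any open subset of a model space. The convex open subsets of $V$ form a cover which is closed under binary intersections, and numerable by Lemma \ref{numerable}. So $V$ is Oka cofibrant by Theorem \ref{covers}.

Finally, consider the open subsets of $M$ which lie in the domain of some chart. We have just seen that they are Oka cofibrant. They form a cover which is closed under binary intersections, and numerable by Lemma \ref{numerable}. So $M$ is Oka cofibrant by Theorem \ref{covers}.
\end{proof}

\end{document}
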